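\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{A Corrected Torelli Theorem for Graph Isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffith's Torelli theorem asserts that a cyclic bijection preserving the discrete theta divisor comes from a graph isomorphism, up to permuting edges in series. We show that this is true in genus two and false in every higher genus; one counterexample has five vertices. We give a short proof of a corrected theorem, in which the effective classes of degree $g-2$ are also required to be preserved.
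\end{abstract}

\maketitle

\section{Overview}

By theorems of Caporaso--Viviani and Su--Wagner \cite{CV,SW}, the Jacobian of a $2$-edge connected graph determines its graphic matroid. Griffith \cite{Gri} proposed that the graph itself can be recovered with the help of the discrete theta divisor $W_{g-1}$. Here $g$ is the genus, and $W_d$ is the set of classes $[D-dq]$, where $D$ is effective of degree $d$ and $q$ is a base vertex.

The main result of that paper, \cite[Theorem 6.6]{Gri}, concerns a cyclic bijection $\varphi$ between $2$-connected and $2$-edge connected graphs $G$ and $H$ of genus $g\ge2$. The bijection matches two directed base edges $e$ and $w$, whose targets are the base vertices. The assertion is that $\varphi$ is \emph{rigid}, or equivalently preserves $W_{g-1}$, if and only if it becomes the edge map of a graph isomorphism after a permutation of edges in series which fixes $w$. In particular, rigidity would force $G\cong H$.

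\emph{That statement cannot be proved at full strength, because it is false.} Double two nonadjacent edges of a pentagon to obtain $G$, and two adjacent edges to obtain $H$. These graphs are not isomorphic, but there is a rigid cyclic bijection between them. Example \ref{pentagons} checks this by arithmetic modulo $16$. Theorem \ref{counterexamples} gives counterexamples in every genus $g\ge3$, and others with arbitrarily high edge connectivity. The converse implication needs a smaller repair: the isomorphism must respect the direction of the base edge. We prove the following in place of the original statement.

\begin{theorem*}
For $\varphi$ as above, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is rigid and preserves $W_{g-2}$.
\item $\varphi$ preserves $W_1$.
\item After a permutation of edges in series which fixes $w$, the bijection $\varphi$ is the edge map of a graph isomorphism taking the target of $e$ to the target of $w$.
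\end{enumerate}
\end{theorem*}

This is Theorem \ref{main}. The added condition on $W_{g-2}$ is empty in genus two, and cannot be omitted in any higher genus.

Section \ref{history} discusses earlier work, and Sections \ref{background} and \ref{signs} set up the definitions. The proof rests on two short lemmas. In Section \ref{theta} we show that the loci $W_d$ can be subtracted from one another, so that
\[ W_1=\{x : x+W_{g-2}\subseteq W_{g-1}\}. \]
The set $W_1$ is a copy of the vertex set, and in Section \ref{structure} a maximum principle recovers all the edges at once. Section \ref{applications} contains the counterexamples and locates the gap in \cite{Gri}. It also shows that for $g\ge3$, the Jacobian and the single locus $W_{g-2}$, known only up to translation, determine any $2$-edge connected graph.

\section{History and Motivation}\label{history}

The Jacobian and Picard group of a graph were related by Bacher, de la Harpe and Nagnibeda \cite{BHN}, and the Riemann--Roch theory of graphs is due to Baker and Norine \cite{BN}. Since the Jacobian sees only the matroid, further data are needed to recover a graph. Abreu and Pacini \cite{AP} recover the biconnected components of a bridgeless graph from its poset of quasistable divisors. In another direction, Labib and Lei \cite{LL} study the recovery of Laplacian lattices from $L$-functions of graphs.

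A smooth curve is determined by its Jacobian together with any one of the loci $W_d$ with $1\le d\le g-1$; see \cite{Dh}. For graphs the case $d=g-1$ behaves differently. Every cyclic bijection preserves $W_{g-1}$ up to translation, so rigidity is a single equation in a finite group. Two rearrangements of a graph can contribute opposite terms to this equation without undoing each other. This is how our counterexamples arise.

The closest earlier work is \cite{Gri}, and several of its ideas survive here. The rigidity divisor, the translation formula of Proposition \ref{translation}, and Corollary \ref{rigid theta} are Griffith's. So is the plan of passing from degrees $g-1$ and $g-2$ to degree one, and then to the graph. Lemma \ref{series} adapts the use of cycles through the base edge in \cite[Theorem 4.3]{Gri}, and Lemma \ref{edge}(b) is a directed form of \cite[Lemma 6.2]{Gri}. Lemma \ref{edge}(a) is the known injectivity of the Abel--Jacobi map \cite{BN}. Lemma \ref{subtraction} is the graph analogue of a classical fact about curves, a form of which appears in Martens' proof of the Torelli theorem \cite{Ma}. All of these statements are proved below, and no result of \cite{Gri} is assumed.

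Compared with the argument in \cite{Gri}, we need neither Backman's theory of partial orientations \cite{Ba} nor Whitney's $2$-isomorphism theorem. The separate proof that no nonzero translation fixes the theta divisor becomes a special case of Lemma \ref{subtraction}. The inductive construction of the isomorphism is replaced by the uniqueness statement in Lemma \ref{edge}.

\section{Technical background}\label{background}

Graphs are finite, connected and loopless, and may have parallel edges. A graph is $2$-connected if deleting a vertex never disconnects it, and $k$-edge connected if deleting fewer than $k$ edges never does. The \emph{genus} of $G$ is $g=|E(G)|-|V(G)|+1$.

An \emph{arc} $a$ is an edge with a direction. It has origin $o(a)$, target $t(a)$ and reverse $-a$. Let $C_G$ be the lattice of integer $1$-chains, in which any choice of one arc per edge is an orthonormal basis. Set $\partial a=t(a)-o(a)$, and for $F:V(G)\to\Z$ define $\delta F\in C_G$ by $\langle\delta F,a\rangle=F(t(a))-F(o(a))$. The lattice of \emph{flows} $Z_G=\ker\partial$ is generated by the directed simple cycles. Its orthogonal complement in $C_G$ is the lattice of \emph{cuts} $B_G=\operatorname{im}\delta$. We write $a\equiv b$ when $a-b\in B_G$.

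A \emph{divisor} is an integer combination of vertices. Its \emph{degree} is the sum of its coefficients, and it is \emph{effective} if they are all nonnegative. We write $D\sim D'$ when $D-D'$ is in the image of the Laplacian $\partial\delta$. The map $\partial$ identifies $C_G/(Z_G\oplus B_G)$ with the group $\Pic^0(G)$ of divisor classes of degree zero. Orthogonal projection embeds this group in the \emph{Jacobian}, the flat torus $J(G)=(Z_G\otimes\R)/Z_G$.

\begin{defn}
Given a base vertex $q$ and an integer $d\ge0$, let
\[ W_d(G)=\{[D-dq] : D\text{ effective of degree }d\}\subseteq\Pic^0(G). \]
Thus $W_0(G)=\{0\}$. The \emph{discrete theta divisor} is $W_{g-1}(G)$. The base vertex of a second graph $H$ is always denoted by $q'$.
\end{defn}

An \emph{orientation} $U$ is a choice of one arc per edge. It has an associated divisor of degree $g-1$,
\[ c(U)=\sum_{a\in U}t(a)-\sum_{v\in V(G)}v. \]
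We need one fact from the theory of divisors.

\begin{theorem}[{Baker--Norine \cite[Theorem 3.3]{BN}}]\label{BN}
For every divisor $D$, exactly one of the following holds: $D$ is equivalent to an effective divisor, or $D+A\sim c(U)$ for some effective divisor $A$ and some acyclic orientation $U$.
\end{theorem}

In particular, the classes of degree $g-1$ with no effective representative are exactly the $[c(U)]$ with $U$ acyclic.

\begin{defn}
A \emph{cyclic bijection} is a bijection $E(G)\to E(H)$ under which simple cycles correspond to simple cycles. Two edges are \emph{in series} if they belong to the same simple cycles. A permutation of $E(H)$ is \emph{series fixing} if every edge is in series with its image.
\end{defn}

A series fixing permutation maps each simple cycle to itself, so it is an automorphism of the graphic matroid. If $a\equiv b$ are arcs, then they have the same inner product with every flow, so their edges are in series.

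\section{Signs for cyclic bijections}\label{signs}

To act on Jacobians, a cyclic bijection must be lifted from edges to arcs.

\begin{defn}
A \emph{signed cyclic bijection} $T:G\to H$ is an isomorphism $C_G\to C_H$ which takes arcs to arcs and $Z_G$ onto $Z_H$.
\end{defn}

Such a $T$ is an isometry, so it takes $B_G$ onto $B_H$. It induces an isometry $J(G)\to J(H)$, which restricts to the isomorphism $\Pic^0(G)\to\Pic^0(H)$ given by $[\partial a]\mapsto[\partial Ta]$. We denote these maps by $T$ as well. The edge map of $T$ is a cyclic bijection, because the simple cycles are the minimal supports of nonzero flows. Every graph isomorphism is a signed cyclic bijection.

\begin{lemma}\label{series}
Let $G$ be $2$-connected and let $T,T':G\to H$ be signed cyclic bijections whose edge maps differ by a series fixing permutation. If $Te=T'e$ for one arc $e$, then $Ta\equiv T'a$ for every arc $a$. In particular, $T$ and $T'$ agree on $\Pic^0(G)$.
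\end{lemma}

\begin{proof}
If $z$ is a directed simple cycle through $e$, then $Tz$ and $T'z$ are directed simple cycles with the same edges and a common arc, so they are equal. These cycles $z$ generate $Z_G$. Indeed, given a simple cycle $Q$ not using the edge of $e$, Menger's theorem provides two disjoint, possibly trivial, paths from the ends of $e$ to $Q$. Closing them up along either side of $Q$ gives two simple cycles through $e$ whose difference is $\pm Q$.

Thus $T=T'$ on $Z_G$. For all $z\in Z_G$ we obtain $\langle Ta-T'a,Tz\rangle=\langle a,z\rangle-\langle a,z\rangle=0$, so $Ta-T'a\in B_H$.
\end{proof}

\begin{defn}
Let $G$ and $H$ be $2$-connected and $2$-edge connected, with base arcs $e$ and $w$ and base vertices $q=t(e)$ and $q'=t(w)$. A \emph{morphism} $\varphi:(G,e)\to(H,w)$ is a cyclic bijection taking the edge of $e$ to the edge of $w$.
\end{defn}

These are the morphisms of the category $\mathbf{OrCyc}$ of \cite{Gri}. There the other edges are also directed, but this only selects a basis of $C_G$. The next statement recovers the map $\varphi_*$ of that paper.

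\begin{prop}\label{lift}
Every morphism $\varphi$ is the edge map of a unique signed cyclic bijection $\varphi_*$ with $\varphi_*e=w$.
\end{prop}

\begin{proof}
Choose corresponding spanning trees of $G$ and $H$. Their fundamental cycles are bases of $Z_G$ and $Z_H$, and form the rows of two totally unimodular matrices with the same zero entries. Camion's theorem says that any two such matrices differ by changing the signs of rows and columns (\cite{Ca}; see also \cite[Chapter 10]{Ox}). The column signs give a signed cyclic bijection, and either it or its negative takes $e$ to $w$.

If two choices differed on an arc, Lemma \ref{series} would give an arc $b$ of $H$ with $b\equiv-b$. This is impossible, since $b$ lies on a cycle.
\end{proof}

\section{Preservation of the effective loci}\label{theta}

\subsection{Rigidity}

For an orientation $U$ of $G$, put $\kappa_G(U)=[c(U)-(g-1)q]$. A signed cyclic bijection $T:G\to H$ takes $U$ to an orientation $TU$ of $H$. Reversing an arc $a$ of $U$ subtracts $[\partial a]$ from $\kappa_G(U)$ and $T[\partial a]$ from $\kappa_H(TU)$. Hence the class
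\[ \mathcal E_T=T\kappa_G(U)-\kappa_H(TU)\in\Pic^0(H) \]
does not depend on $U$.

\begin{defn}[{\cite[Definition 5.7]{Gri}}]
A morphism $\varphi$ is \emph{rigid} if $\varphi_*\kappa_G(U)=\kappa_H(\varphi_*U)$ for every orientation $U$, that is, if its \emph{rigidity divisor} $\mathcal E_{\varphi_*}$ is zero.
\end{defn}

\begin{prop}\label{translation}
If $T:G\to H$ is a signed cyclic bijection and $g\ge1$, then
\[ TW_{g-1}(G)=W_{g-1}(H)+\mathcal E_T. \]
\end{prop}

\begin{proof}
An orientation is acyclic exactly when no nonempty set of its arcs sums to a flow. So $T$ matches the acyclic orientations of $G$ with those of $H$. By Theorem \ref{BN}, their images under $\kappa_G$ and $\kappa_H$ are the complements of $W_{g-1}(G)$ and $W_{g-1}(H)$. Now use $T\kappa_G(U)=\kappa_H(TU)+\mathcal E_T$ and take complements.
\end{proof}

\subsection{Subtracting effective loci}

\begin{lemma}\label{subtraction}
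For any graph and any $0\le j\le i\le g-1$,
\[ W_{i-j}=\{x\in\Pic^0 : x+W_j\subseteq W_i\}. \]
\end{lemma}

\begin{proof}
Clearly $W_{i-j}+W_j\subseteq W_i$. Suppose $x=[D-(i-j)q]$ is not in $W_{i-j}$. By Theorem \ref{BN}, we have $D+A\sim c(U)$ with $A$ effective and $U$ acyclic. Since $\deg A=g-1-i+j\ge j$, we can write $A=A'+A''$ with both summands effective and $\deg A'=j$. If $D+A'$ were equivalent to an effective divisor, then $c(U)$ would be too, contrary to Theorem \ref{BN}. So $x+[A'-jq]\notin W_i$.
\end{proof}

\begin{cor}\label{rigid theta}
A morphism $\varphi$ is rigid if and only if $\varphi_*W_{g-1}(G)=W_{g-1}(H)$.
\end{cor}

\begin{proof}
Taking $i=j=g-1$ shows that no nonzero translation preserves $W_{g-1}(H)$. Apply Proposition \ref{translation}.
\end{proof}

\section{Recovering the structure of the graph}\label{structure}

It remains to pass from $W_1$ to the graph. The two parts of the next lemma supply the vertices and the edges.

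\begin{lemma}\label{edge}
Let $x$ and $y$ be vertices of a $2$-edge connected graph $H$.
\begin{enumerate}
\item[(a)] If $x\sim y$, then $x=y$.
\item[(b)] If $y-x\sim\partial a$ for an arc $a$, then there is exactly one arc $b$ from $x$ to $y$ with $b\equiv a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F:V(H)\to\Z$ be nonconstant, and let $S$ be the set on which it is maximal. The coefficients of $\partial\delta F$ on $S$ add up to
\begin{equation}\label{max}
\sum_{b\text{ entering }S}\bigl(F(t(b))-F(o(b))\bigr)\ge2,
\end{equation}
because there are at least two terms and each is positive. So $\partial\delta F\ne y-x$, which proves (a).

For (b), let $a$ run from $u$ to $v$ and write $y+u-x-v=\partial\delta F$. If $F$ is constant, take $b=a$. Otherwise \eqref{max} forces $y,u\in S$ and $x,v\notin S$, and it holds with equality. Thus exactly two arcs enter $S$, and $F$ increases by one along each. One of them is $-a$; call the other $b$. The same argument applied to $-F$ shows that $F$ is minimal at $v$. Hence $\max F-\min F=F(u)-F(v)=1$, and $F$ is the indicator function of $S$ up to a constant. Therefore $\delta F=b-a$. This gives $b\equiv a$ and $\partial b=y-x$, so $b$ runs from $x$ to $y$.

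Two such arcs differ by an element of $Z_H\cap B_H=0$, which proves uniqueness.
\end{proof}

\begin{prop}\label{reconstruction}
Let $T:G\to H$ be a signed cyclic bijection between $2$-edge connected graphs, and suppose that $TW_1(G)=W_1(H)+s$ for some $s\in\Pic^0(H)$. Then there is a graph isomorphism $f:G\to H$ with $f(a)\equiv Ta$ for every arc $a$. If $s=0$, it satisfies $f(q)=q'$.
\end{prop}

\begin{proof}
By Lemma \ref{edge}(a), the equation
\[ T[v-q]=[f(v)-q']+s \]
defines a bijection $f:V(G)\to V(H)$, with $f(q)=q'$ if $s=0$. For an arc $a$ from $u$ to $v$, subtracting the equations for $v$ and $u$ gives $f(v)-f(u)\sim\partial Ta$. Using Lemma \ref{edge}(b), let $f(a)$ be the unique arc from $f(u)$ to $f(v)$ with $f(a)\equiv Ta$. Uniqueness gives $f(-a)=-f(a)$, so $f$ is a map of graphs.

The same construction for $T^{-1}$ gives a map $f'$ which inverts $f$ on vertices. The arc $f'f(a)$ has the same origin and target as $a$ and is congruent to $a$, so it equals $a$. Likewise $ff'$ is the identity.
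\end{proof}

\begin{theorem}\label{main}
Let $\varphi:(G,e)\to(H,w)$ be a morphism between graphs of genus $g\ge2$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is rigid and $\varphi_*W_{g-2}(G)=W_{g-2}(H)$.
\item $\varphi_*W_1(G)=W_1(H)$.
\item There is a series fixing permutation $\psi$ of $E(H)$, fixing the edge of $w$, such that $\psi\varphi$ is the edge map of a graph isomorphism $f:G\to H$ with $f(t(e))=t(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: By Corollary \ref{rigid theta}, the map $\varphi_*$ preserves both $W_{g-1}$ and $W_{g-2}$. By Lemma \ref{subtraction}, it preserves $W_1=\{x:x+W_{g-2}\subseteq W_{g-1}\}$.

$(2)\Rightarrow(3)$: Take $f$ from Proposition \ref{reconstruction}, with $s=0$. Since $f(a)\equiv\varphi_*a$ for all $a$, the permutation $\psi=f\varphi^{-1}$ of $E(H)$ is series fixing. The arcs $f(e)$ and $w$ are congruent and both have target $q'$, so their origins are equivalent divisors. By Lemma \ref{edge}, their origins coincide and $f(e)=w$.

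$(3)\Rightarrow(1)$: We have $f(e)=w=\varphi_*e$ as arcs, so $f$ and $\varphi_*$ agree on $\Pic^0(G)$ by Lemma \ref{series}. A graph isomorphism taking $q$ to $q'$ preserves every $W_d$. Apply Corollary \ref{rigid theta}.
\end{proof}

Since $W_0=\{0\}$, and since distinct edges of a $3$-edge connected graph are never in series, we obtain the following.

\begin{cor}\label{special cases}
In genus two, $\varphi$ is rigid if and only if condition \textup{(3)} holds. If $H$ is $3$-edge connected, then in any genus $g\ge2$ condition \textup{(1)} holds if and only if $\varphi$ itself is the edge map of an isomorphism taking $t(e)$ to $t(w)$.
\end{cor}

\begin{remark}
The condition appearing in \cite[Theorem 6.6]{Gri} is (3) without the requirement $f(t(e))=t(w)$. It therefore holds exactly when (1) holds for at least one of the two directions of $w$.
\end{remark}

\section{Counterexamples, applications, and relations to other results}\label{applications}

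\subsection{Counterexamples}

For $n\ge3$ and positive integers $m_i$, the \emph{necklace} $N(m_1,\dots,m_n)$ has vertices $v_0,v_1,\dots,v_n=v_0$ and a \emph{bundle} of $m_i$ parallel edges between $v_{i-1}$ and $v_i$. It is $2$-connected and $2$-edge connected, of genus $1+\sum_i(m_i-1)$. Let $\Gamma$ be the orientation directing each bundle forward, from $v_{i-1}$ to $v_i$. We take a forward arc of the last bundle as base arc, so the base vertex is $v_0$.

A chain is a flow exactly when its forward coefficients have the same sum on every bundle. This condition ignores the order of the bundles. Any rearrangement of the first $n-1$ bundles therefore defines a morphism $\varphi$ to another necklace, and $\varphi_*$ takes forward arcs to forward arcs.

Call $h_i=[v_i-v_{i-1}]$ the \emph{step} of the $i$th bundle. The steps generate $\Pic^0$, and $\varphi_*$ takes the step of each bundle to the step of the same bundle in its new position. The image of the Laplacian is generated by the divisors
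\begin{equation}\label{relations}
m_i(v_i-v_{i-1})-m_{i+1}(v_{i+1}-v_i),
\end{equation}
with indices modulo $n$. In particular, the class $h=m_ih_i$ is independent of $i$.

\begin{example}\label{pentagons}
Let $G=N(2,1,1,2,1)$ and $H=N(1,2,2,1,1)$. They have genus three. They are not isomorphic, since only $H$ has a vertex of degree four. Label the vertices $v_0,\dots,v_4,v_0$ by residues modulo $16$ as follows.
\[
\begin{array}{cccccccccccc}
G:\quad&0&\rightrightarrows&1&\rightarrow&3&\rightarrow&5&\rightrightarrows&14&\xrightarrow{\,e\,}&0\\[4pt]
H:\quad&0&\rightarrow&2&\rightrightarrows&3&\rightrightarrows&12&\rightarrow&14&\xrightarrow{\,w\,}&0
\end{array}
\]
In both graphs the label increases by $2$ along each single edge, by $1$ along the first double edge, and by $9$ along the second. The labels therefore kill the divisors \eqref{relations} and define surjections $\Pic^0\to\Z/16$. These are isomorphisms, because the order of $\Pic^0$ is the number of spanning trees, which is $3\cdot4+2\cdot2=16$.

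Let $\varphi$ be a rearrangement taking $G$ to $H$ and keeping the two double edges in order. It preserves steps, so $\varphi_*$ is the identity of $\Z/16$. We have
\[ W_1(G)=\{0,1,3,5,14\},\qquad W_1(H)=\{0,2,3,12,14\}. \]
Adding each set to itself gives the two theta divisors:
\[ W_2(G)=\{0,1,2,3,4,5,6,8,10,12,14,15\}=W_2(H). \]
So the isometry $\varphi_*:J(G)\to J(H)$ preserves the discrete theta divisor. Rigidity can also be read directly from the definition, since $\kappa_G(\Gamma)=1+14$ and $\kappa_H(\Gamma)=3+12$ are equal.
\end{example}

This contradicts Theorem 6.6 of \cite{Gri}, the theorem in its overview, and the implication $(3)\Rightarrow(4)$ of its Theorem 5.9. The next result shows that neither large genus nor high edge connectivity helps. In particular, the $3$-edge connected case \cite[Corollary 6.7]{Gri} also fails.

\begin{theorem}\label{counterexamples}
There are rigid morphisms between nonisomorphic graphs of genus $g$ for every $g\ge3$, and between nonisomorphic $2k$-edge connected graphs for every $k\ge2$.
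\end{theorem}

\begin{proof}
Identify the Picard groups of all rearrangements of a necklace by the maps $\varphi_*$. A rearrangement is then rigid exactly when it does not change
\[ \kappa(\Gamma)=\sum_{i=1}^n(m_i-1)(h_1+\dots+h_i). \]
For a block $X$ of consecutive bundles, put $\omega(X)=\sum_{i\in X}(m_i-1)$ and $\eta(X)=\sum_{i\in X}h_i$. Replacing adjacent blocks $X,Y$ by $Y,X$ adds
\begin{equation}\label{swap}
\omega(X)\eta(Y)-\omega(Y)\eta(X)
\end{equation}
to $\kappa(\Gamma)$. Write $m^{[r]}$ for a block of $r$ bundles of size $m$.

For the first claim, take
\[ G=N(g-1,\,1^{[g-1]},\,2,\,1),\qquad H=N(1,\,g-1,\,2,\,1^{[g-1]}). \]
To pass from $G$ to $H$, move one edge of the block $1^{[g-1]}$ to the left, past the first bundle. Then move the other $g-2$ edges of that block to the right, past the double edge. By \eqref{swap}, these moves add $(g-2)h$ and $-(g-2)h$, so the rearrangement is rigid. Both graphs have genus $g$, and only $H$ has a vertex of degree $g+1$.

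For the second claim, let $X$ be one bundle of size $k+1$ and let $Y=k^{[k+1]}$. For any blocks of these two shapes, \eqref{swap} equals
\[ k\,\eta(Y)-(k-1)(k+1)\,\eta(X)=(k+1)h-(k-1)h=2h. \]
Pass from $G=N(X,Y,Y,X,k)$ to $H=N(Y,X,X,Y,k)$ by exchanging the first two blocks and then the next two. This adds $2h-2h=0$, so the rearrangement is rigid. Every cut contains at least two whole bundles, so both graphs are $2k$-edge connected. Only $H$ has a vertex of degree $2k+2$.
\end{proof}

\begin{example}
The requirement $f(t(e))=t(w)$ in Theorem \ref{main} is needed even in genus two. The rearrangement $N(2,1,1)\to N(1,2,1)$ is the edge map of a graph isomorphism, namely the reflection exchanging $v_0$ and $v_2$. By \eqref{swap} it adds $h$ to $\kappa(\Gamma)$. Here $h$ is the step of a single edge, which is nonzero by Lemma \ref{edge}(a). So this morphism is not rigid.
\end{example}

\subsection{The gap in the earlier argument}

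The proof of $(3)\Rightarrow(4)$ in \cite[Theorem 5.9]{Gri} argues that rigidity already implies preservation of $W_{g-2}$. In doing so, it infers that a partial orientation containing a directed cycle has an effective divisor class. This inference is valid for full orientations, but can fail when an edge is left unoriented.

To see the failure in Example \ref{pentagons}, start from $\Gamma$, leave the base edge unoriented, and reverse one arc of each double edge. The resulting partial orientations of $G$ and $H$ correspond under $\varphi_*$, and each contains two directed cycles. The formula for $c$ gives the effective divisor $v_3$ on $G$. On $H$ it gives $v_1+v_2-v_0$, whose label $5$ is not in $W_1(H)$.

\subsection{A Torelli theorem with a single effective locus}

We finish with a statement about arbitrary isomorphisms of Jacobians, which needs neither base edges nor $2$-connectedness. Here, and only here, we use the earlier graph Torelli theorem \cite{CV,SW}. We need it in the following form, for which see Greene \cite[Proposition 2.8 and Section 3]{Gre}: \emph{if $G$ and $H$ are $2$-edge connected, every lattice isometry $Z_G\to Z_H$ is the restriction of a signed cyclic bijection.}

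\begin{theorem}\label{single}
Let $G$ and $H$ be $2$-edge connected graphs of genus $g\ge2$, with any base vertices, and let $\gamma:J(G)\to J(H)$ be an isometric group isomorphism. Let $1\le d\le g-1$ be coprime to $g-1$; for instance, $d=g-2$ when $g\ge3$. Then $\gamma$ is induced by a graph isomorphism if and only if $\gamma W_d(G)$ is a translate of $W_d(H)$.
\end{theorem}

\begin{proof}
Changing the base vertex translates $W_d$, so the condition is necessary. Conversely, choose a signed cyclic bijection $T$ inducing $\gamma$. Let $I$ be the set of $i\in\{0,\dots,g-1\}$ for which $TW_i(G)$ is a translate of $W_i(H)$. It contains $d$ by hypothesis, and $g-1$ by Proposition \ref{translation}. If $j\le i$ both lie in $I$, then so does $i-j$, by Lemma \ref{subtraction}. The Euclidean algorithm gives $1\in I$.

Proposition \ref{reconstruction} now provides a graph isomorphism $f$ with $f(a)\equiv Ta$ for every arc $a$. On $Z_G$ the difference $f-T$ takes values in $Z_H\cap B_H=0$, so $f$ induces $\gamma$.
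\end{proof}

By Theorem \ref{counterexamples}, the conclusion fails for $d=g-1$ whenever $g\ge3$. We have not settled the remaining degrees, of which the first is $d=2$ in genus five.

\begin{question}
Does the conclusion of Theorem \ref{single} hold for every $1\le d\le g-2$?
\end{question}

\end{document}
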